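\documentclass[12pt, a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumerate}
\usepackage{hyperref}
\calclayout

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lm}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Par}[Thm]{}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem*{Not}{Notation}
\numberwithin{equation}{Thm}

\newcommand*{\mf}{\mathbf}
\newcommand*{\dt}{\mathsf}
\newcommand*{\F}{\mathbb F}
\newcommand*{\Z}{\mathbb Z}
\newcommand*{\Qlbar}{\overline{\mathbb Q}_\ell}
\newcommand*{\cC}{\mathcal C}
\newcommand*{\cE}{\mathcal E}
\newcommand*{\cO}{\mathcal O}
\newcommand*{\cQ}{\mathcal Q}
\newcommand*{\scW}{\mathscr W}
\newcommand*{\uni}{\mathrm{uni}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\pr}{pr}
\newcommand{\convention}[1]{\begin{center}\setlength{\fboxsep}{5pt}%
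\fbox{\parbox{0.85\textwidth}{#1}}\end{center}}

\title[Lusztig's conjecture for type $\dt E_8$ via congruences]
{Two congruences and the generalised Springer correspondence for type
\texorpdfstring{$\dt E_8$}{E8}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, which can be checked by hand, of Lusztig's conjecture on
the generalised Springer correspondence for the group of type $\dt E_8$ in
characteristic $3$. The conjecture was first proved by Hetz, using Hecke algebra
characters and computer calculations. Our argument reduces a single sum of cube
roots of unity modulo $13$ and modulo $7$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mf G$ be a connected reductive group in characteristic $p>0$. Lusztig's
generalised Springer correspondence \cite{LuIC} divides the irreducible
equivariant local systems on the unipotent classes of $\mf G$ into blocks, and
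labels the members of each block by the irreducible characters of a relative
Weyl group. The labelling was made explicit in \cite{LuIC}, \cite{LuSp},
\cite{Sp}, except for two blocks in type $\dt E_6$ with $p\neq3$ and two blocks
in type $\dt E_8$ with $p=3$. For these blocks the relative Weyl group has type
$\dt G_2$, and the positions of its two characters of degree $2$ remained
undecided.

Lusztig \cite{LugenSpringer} decided the question for $\dt E_6$ in good
characteristic and conjectured the answer for $\dt E_8$. The conjecture was
proved by Hetz \cite{Hetz}, whose proof is the only one known to us (see also
the account in \cite{LueSh}). It uses the parametrisations of unipotent
characters and unipotent character sheaves, Fourier matrices, Lusztig's map from
the Weyl group to the unipotent classes, and the character table of the Hecke
algebra of type $\dt E_8$, evaluated with {\sffamily CHEVIE}.

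The proof below needs none of these. It starts from Spaltenstein's table and
Lusztig's orthogonality relations, which are also inputs to \cite{Hetz} and are
compatible with both possible answers. We attach to a unipotent element $u$ of
type $\dt E_7$ a sum $\Theta(u)$ of cube roots of unity, indexed by parabolic
subgroups of type $\dt E_6+\dt A_1$ containing $u$. If the conjecture were
false, three linear equations would give $\Theta(u)=(q^4+2q^3)\gamma$ for a root
of unity $\gamma$. But $u$ is centralised by a subgroup $\mathrm{SL}_2$, whose
maximal tori fix exactly three of these parabolic subgroups. The split and the
non-split torus then yield incompatible congruences for $\gamma$.

Several ingredients come from earlier work. The parabolic subgroups of type
$\dt E_6+\dt A_1$ appear in Lusztig's approach
\cite[\S\S2, 6]{LugenSpringer}, which reduces the conjecture to the sign of a
twisted Euler characteristic at the class $\dt E_7+\dt A_1$. Like Hetz, we work
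at the class $\dt E_7$ instead, and we avoid determining the roots of unity in
the normalisations. Our way of inverting the orthogonality relations is that of
\cite[\S5]{DLM}. The congruences are instances of the classical comparison of a
character at $u$ and at $su$. Related formulae for ordinary Green functions at
roots of unity, with $u$ regular in a Levi subgroup, are due to Shoji
\cite{ShInd}.

Section~\ref{SecSpring} collects the general results that we quote.
Section~\ref{SecConj} describes the two blocks and states the conjecture, and
Section~\ref{SecPf} proves it.

\begin{Not}
From now on $\mf G$ is a simple group over $\overline{\F}_p$, with a split
Frobenius map $F$ relative to $\F_q$. We fix an $F$-stable Borel subgroup
$\mf B_0$ and a split maximal torus $\mf T_0\subseteq\mf B_0$, with roots $\Phi$,
simple roots $\Pi$ and Weyl group $\mf W$. For $J\subseteq\Pi$, the standard
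parabolic subgroup, its standard Levi subgroup and the root system of the latter
are $\mf P_J$, $\mf L_J$ and $\Phi_J$. Sheaves have coefficients in $\Qlbar$
($\ell\neq p$), which we identify with $\mathbb C$.

We use three facts about regular unipotent elements of a connected reductive
group \cite[5.1.3, 5.1.5]{C}. A product of non-trivial elements, one from each
simple root subgroup, is regular. A regular unipotent element lies in a unique
Borel subgroup. A semisimple element commuting with it is central.
\end{Not}

\section{The generalised Springer correspondence}\label{SecSpring}

\begin{Par}\label{DefK}
Let $\mf P=\mf P_J$ and $\mf L=\mf L_J$, and let $\cE_0$ be an irreducible
cuspidal local system on a unipotent class $\cO_0$ of $\mf L$. Put
$\Sigma=\mf Z(\mf L)^\circ\cO_0$ and $\scW=N_{\mf G}(\mf L)/\mf L$. The variety
\[
X=\{(g,x\mf P)\in\mf G\times\mf G/\mf P\mid
x^{-1}gx\in\Sigma R_{\mathrm u}(\mf P)\}
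\]
carries a local system $\hat\cE$, obtained from $\cE_0$ by pull-back and
equivariance. Let $\pr\colon X\to\mf G$ be the first projection. Cuspidal local
systems are clean (\cite[23.1]{LuCS5}, \cite{LuclCS}), so the induced perverse
sheaf of \cite[\S4]{LuIC} is
\[
K=\pr_!\hat\cE[\dim X].
\]
By \cite[\S3, 4.3, 4.5, 9.2]{LuIC}, its support has a smooth dense open subset
$\Omega$ with the following properties.
\begin{enumerate}[(i)]
\item The map $\pr^{-1}(\Omega)\to\Omega$ is a connected Galois covering with
group $\scW$. Its points can be written uniquely as pairs $(g,x\mf L)$ with
$g\in\Omega$ and $x^{-1}gx\in\Sigma$, and $\scW$ acts by right multiplication on
$x\mf L$.
\item $K$ is the intermediate extension of $K|_\Omega$.
\item There is a canonical isomorphism $\Qlbar[\scW]\to\End(K)$,
$w\mapsto\theta_w$. Over $\Omega$, the map $\theta_w$ is induced by an
isomorphism between $\hat\cE$ and its translate under $w$.
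\end{enumerate}
Thus $K=\bigoplus_{\phi\in\Irr(\scW)}A_\phi\otimes V_\phi$, where $A_\phi$ is
simple and $V_\phi$ affords $\phi$. Up to shift, the restriction of $A_\phi$ to
the unipotent variety $\mf G_\uni$ is the intersection cohomology complex of a
pair $(\cO_\phi,\cE_\phi)$. The map $\phi\mapsto(\cO_\phi,\cE_\phi)$ is the
generalised Springer correspondence for the block of $(\mf L,\cO_0,\cE_0)$. It
does not depend on $F$.
\end{Par}

\begin{Par}\label{DefChi}
Suppose that an isomorphism $\varphi_0\colon F^*\cE_0\to\cE_0$ is given, of
finite order on the stalks at $F$-stable points. It induces
$\varphi\colon F^*K\to K$. As $F$ is split, $\varphi$ commutes with all
$\theta_w$, so that $\varphi=\bigoplus_\phi\varphi_\phi\otimes\mathrm{id}$ for
isomorphisms $\varphi_\phi\colon F^*A_\phi\to A_\phi$; see \cite[24.2]{LuCS5}.
Let
\[
\chi_\phi\colon\mf G^F_\uni\to\Qlbar
\]
be the restriction of the characteristic function of
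$(A_\phi[-\dim X],\varphi_\phi)$. We define $\chi_\psi$ for every class function
$\psi$ on $\scW$ by linearity. We also set
\[
d_\phi=\tfrac12\bigl((\dim\mf G-\dim\cO_\phi)-(\dim\mf L-\dim\cO_0)\bigr),
\qquad\delta(w)=\det(q-w)\quad(w\in\scW),
\]
the determinant being taken on the cocharacter lattice of $\mf Z(\mf L)^\circ$.
So $\delta(w)$ is the number of rational points of this torus twisted by $w$.
\end{Par}

\begin{Thm}[Lusztig {\cite[\S24]{LuCS5}}]\label{Orth}
For $\phi\in\Irr(\scW)$ there is a function $Y_\phi$ on $\mf G^F_\uni$, supported
on $\cO_\phi^F$, whose values on $\cO_\phi^F$ are roots of unity if $\cE_\phi$
has rank $1$, such that the following hold.
\begin{enumerate}[\upshape(a)]
\item $\chi_\phi-q^{d_\phi}Y_\phi$ is a linear combination of the $Y_{\phi'}$
with $\phi'\in\Irr(\scW)$ and $\dim\cO_{\phi'}<\dim\cO_\phi$.
\item There is a constant $\kappa\neq0$ such that, for all
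$\psi,\phi\in\Irr(\scW)$,
\[
\sum_{g\in\mf G^F_\uni}\chi_\psi(g)\overline{\chi_\phi(g)}
=\frac{\kappa}{|\scW|}\sum_{w\in\scW}\frac{\psi(w)\phi(w)}{\delta(w)}.
\]
\end{enumerate}
\end{Thm}

\begin{proof}
See \cite[24.2--24.4]{LuCS5}, where $q^{-d_\phi}\chi_\phi$ is denoted by $X_i$.
The second factor in (b) appears there as the function attached to the dual
local system. This is the complex conjugate, by \cite[(24.2.4), 24.4]{LuCS5}.
These results hold in every characteristic \cite[3.10]{LuclCS}.
\end{proof}

\section{The two blocks in type \texorpdfstring{$\dt E_8$}{E8} and Lusztig's
conjecture}\label{SecConj}

In the rest of the paper, $\mf G$ has type $\dt E_8$ and $p=3$. The simple roots
$\alpha_1,\dots,\alpha_8$ are numbered as in Bourbaki: the nodes $1,3,4,5,6,7,8$
form a chain, and $2$ is joined to $4$. We write $s_i$ for the simple
reflections, and $x_i(t)$ for $\F_q$-rational parametrisations of the simple root
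subgroups. Unipotent classes are named as in \cite{Sp}, and $\omega$ is a
primitive cube root of unity.

\begin{Par}\label{Cusp}
Let $J=\{\alpha_1,\dots,\alpha_6\}$, $\mf P=\mf P_J$ and $\mf L=\mf L_J$. The
centre of $\mf L$ is a torus of dimension $2$, and $\mf H=\mf L/\mf Z(\mf L)$ is
adjoint of type $\dt E_6$. The regular unipotent class $\cO_0$ of $\mf L$ maps
bijectively onto the regular unipotent class $\cC$ of $\mf H$, and we identify
their equivariant local systems. For $v\in\cC$, the component group of
$C_{\mf H}(v)$ has order $3$ and is generated by the image of $v$. Its two
non-trivial characters give cuspidal local systems \cite[\S15]{LuIC}, which
define the two blocks in question.
\convention{We fix $\zeta\in\{\omega,\omega^2\}$, and let $\cE_0$ be the local
system given by the character with value $\zeta$ at $v$. The notation of
Section~\ref{SecSpring} refers to $(\mf L,\cO_0,\cE_0)$.}
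The local system $\cE_0$ is $F$-stable and has rank $1$. We choose $\varphi_0$ to
be the identity on the stalk at one point of $\cC^F$. Since $\cE_0^{\otimes3}$ is
trivial and $\cC$ is connected, the resulting characteristic function satisfies
\begin{equation}\label{cube}
f\colon\cC^F\longrightarrow\{1,\omega,\omega^2\}.
\end{equation}
It is invariant under conjugation by $\mf H^F$.
\end{Par}

\begin{Par}\label{WG2}
The group $\scW$ is a Weyl group of type $\dt G_2$. Its simple reflections
$\sigma_i$ ($i=7,8$) are the non-trivial elements of
$N_{\mf L_{J\cup\{\alpha_i\}}}(\mf L)/\mf L$. As in \cite{Hetz}, we write
\[
\Irr(\scW)=\{1,\epsilon,\epsilon',\sgn,\rho,\rho'\}.
\]
Here $\rho$ is the reflection character, $\rho'$ is the other character of degree
$2$, and $\epsilon,\epsilon'$ are the linear characters with
\[
\epsilon(\sigma_7)=\epsilon'(\sigma_8)=1,\qquad
\epsilon(\sigma_8)=\epsilon'(\sigma_7)=-1.
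\]
The cocharacter lattice of $\mf Z(\mf L)$ affords $\rho$, so
$\delta=q^2\cdot1-q\rho+\sgn$. From $\rho\epsilon=\rho'$ and
$\rho\rho'=\rho+\epsilon+\epsilon'$ we obtain
\begin{equation}\label{Products}
\begin{aligned}
\delta\cdot1&=q^2\cdot1-q\rho+\sgn,\\
\delta\cdot\epsilon&=q^2\epsilon-q\rho'+\epsilon',\\
\delta\cdot\rho'&=(q^2+1)\rho'-q(\rho+\epsilon+\epsilon').
\end{aligned}
\end{equation}
\end{Par}

\begin{Par}\label{Conj}
Table~\ref{Tbl} shows what Spaltenstein \cite[p.~329]{Sp} determined about this
block. For $g$ in any of the six classes, the component group of $C_{\mf G}(g)$
is generated by the image of $g$. The local system $\cE_\phi$ is the one of
rank~$1$ on which this generator acts by $\zeta$, and we denote the pair by
$(\cO_\phi,\zeta)$. Lusztig's conjecture \cite[6.2]{LugenSpringer} is the
assertion
\begin{equation}\label{Heart}
\theta'=\rho\quad\text{and}\quad\theta''=\rho'.\tag{$\heartsuit$}
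\end{equation}
\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|cccccc}
$\phi$ & $1$ & $\epsilon$ & $\theta'$ & $\theta''$ & $\epsilon'$ & $\sgn$\\
\hline
$\cO_\phi$ & $\dt E_8$ & $\dt E_8(a_1)$ & $\dt E_7+\dt A_1$ & $\dt E_7$ &
$\dt E_6+\dt A_1$ & $\dt E_6$\\
$\dim\cO_\phi$ & $240$ & $238$ & $234$ & $232$ & $222$ & $216$\\
$d_\phi$ & $0$ & $1$ & $3$ & $4$ & $9$ & $12$
\end{tabular}
\medskip
\caption{The block according to \cite{Sp}, with
$\{\theta',\theta''\}=\{\rho,\rho'\}$.}\label{Tbl}
\end{table}
\end{Par}

\section{Proof of the conjecture}\label{SecPf}

\begin{Par}\label{DefTheta}
Let $\mf Q=\mf P_{J\cup\{\alpha_8\}}$. The adjoint group of its Levi subgroup is
$\mf H\times\mathrm{PGL}_2$. Hence there is a homomorphism
$\pi\colon\mf Q\to\mf H$ extending the natural map $\mf P\to\mf H$. For
$g\in\mf G$ put
\[
\cQ_g=\{x\mf Q\in\mf G/\mf Q\mid x^{-1}gx\in\pi^{-1}(\cC)\}.
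\]
For $g\in\mf G^F_\uni$ we define, using representatives $x\in\mf G^F$,
\[
\Theta(g)=\sum_{x\mf Q\in\cQ_g^F}f\bigl(\pi(x^{-1}gx)\bigr).
\]
By \eqref{cube}, this lies in $\Z[\omega]$. We shall evaluate $\Theta$ at
\[
u=x_1(1)x_2(1)\cdots x_7(1)\in\mf G^F.
\]
This is a regular unipotent element of the Levi subgroup
$\mf M=\mf L_{\Pi\setminus\{\alpha_8\}}$, so it belongs to the class $\dt E_7$
(cf.\ \cite[Table 22.1.1]{LS}).

Our first lemma is a case of the usual compatibility of parabolic induction with
induction of characters of $\scW$, cf.\ \cite[\S2]{LugenSpringer}. We prove it
because the exact normalisation matters.
\end{Par}

\begin{Lm}\label{Induction}
We have $\Theta=\chi_1+\chi_{\epsilon'}+\chi_\rho+\chi_{\rho'}$.
\end{Lm}

\begin{proof}
Let $X'=\{(g,x\mf Q)\mid x\mf Q\in\cQ_g\}$. Let $\hat\cE'$ be the local system on
$X'$ obtained from $\cE_0$ by means of $\pi$, and put
$K'=\pr_!\hat\cE'[\dim X']$. By the trace formula, $\Theta$ is the characteristic
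function of $K'[-\dim X']$ on $\mf G^F_\uni$.

The varieties $X$ and $X'$ are smooth and irreducible, both of dimension
$\dim\mf G-\dim\mf H+\dim\cC$. The map $h\colon X\to X'$,
$(g,x\mf P)\mapsto(g,x\mf Q)$, is proper and surjective, and
$\hat\cE=h^*\hat\cE'$. So the trace map splits the adjunction
$\hat\cE'\to h_*\hat\cE$. This makes $K'$ a direct summand of $K$, compatibly with
Frobenius. By \ref{DefChi}, we get $\Theta=\sum_\phi m_\phi\chi_\phi$, where
$m_\phi$ is the multiplicity of $A_\phi$ in $K'$.

By \ref{DefK}(ii), the $m_\phi$ can be computed over $\Omega$. As
$(N_{\mf G}(\mf L)\cap\mf Q)/\mf L=\langle\sigma_8\rangle$, the fibres of $h$ over
$\Omega$ are the orbits of $\sigma_8$. The equality $h\circ\sigma_8=h$ identifies
$\hat\cE$ with its translate under $\sigma_8$, and so defines an involution of
$K|_\Omega$ with fixed part $K'|_\Omega$. Since $\hat\cE$ has rank~$1$,
\ref{DefK}(i) and (iii) show that this involution is $c\,\theta_{\sigma_8}$ for
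some $c=\pm1$. Hence $m_\phi$ is the dimension of the $c$-eigenspace of
$\sigma_8$ on $V_\phi$.

To find $c$, take the regular unipotent element $v=ux_8(1)$. The variety $\cQ_v$
is the single point $\mf Q$, so $\Theta(v)\neq0$. On the other hand,
$\chi_\phi(v)=0$ for $\phi\neq1$, by Theorem~\ref{Orth}(a) and Table~\ref{Tbl}.
Thus $m_1\neq0$, which gives $c=1$. The lemma follows.
\end{proof}

\begin{Lm}\label{Value}
If \eqref{Heart} is false, then $\Theta(u)=(q^4+2q^3)\gamma$ for a root of unity
$\gamma\in\Z[\omega]$.
\end{Lm}

\begin{proof}
By assumption $\cO_\rho=\dt E_7$. Theorem~\ref{Orth}(a) gives
\[
\chi_{\epsilon'}(u)=\chi_{\sgn}(u)=0,\qquad\chi_\rho(u)=q^4\gamma,
\]
where $\gamma=Y_\rho(u)$ is a root of unity. It also shows that $Y_\rho$ lies in
the span of $\chi_\rho,\chi_{\epsilon'},\chi_{\sgn}$.

Let $\psi\in\{1,\epsilon,\rho'\}$. By Theorem~\ref{Orth}(b), the function
$\chi_{\delta\psi}$ is orthogonal to $\chi_\phi$ for every irreducible
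$\phi\neq\psi$. It is therefore orthogonal to $Y_\rho$. But $\chi_{\delta\psi}$
is a linear combination of the six functions $Y_\phi$, which have disjoint
supports. So it vanishes on $\dt E_7^F$. By \eqref{Products}, the three equations
$\chi_{\delta\psi}(u)=0$ read
\[
q\chi_1(u)=\chi_\rho(u),\qquad
q\chi_\epsilon(u)=\chi_{\rho'}(u),\qquad
(q^2+1)\chi_{\rho'}(u)=q\chi_\rho(u)+q\chi_\epsilon(u).
\]
They give $\chi_1(u)=\chi_{\rho'}(u)=q^3\gamma$, and Lemma~\ref{Induction} yields
the stated value. Finally, $\Theta(u)\in\Z[\omega]$ implies that the root of
unity $\gamma$ lies in $\mathbb Q(\omega)$, hence in $\Z[\omega]$.
\end{proof}

\begin{Par}\label{SL2}
Let $\varpi_i$ be the fundamental weights, and normalise the scalar product so
that roots have square length $2$. The highest root is $\alpha_0=\varpi_8$, and
\[
\alpha_8=2\varpi_8-\varpi_7,\qquad
(\varpi_7,\varpi_7)=6,\qquad(\varpi_7,\varpi_8)=3,\qquad(\varpi_8,\varpi_8)=2.
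\]
The root subgroups for $\pm\alpha_0$ generate an $F$-stable subgroup
$\mf S\cong\mathrm{SL}_2$. Since $\alpha_0$ is orthogonal to
$\alpha_1,\dots,\alpha_7$, the group $\mf S$ centralises $u$. It therefore acts
on $\cQ_u$ by left translation.
\end{Par}

\begin{Lm}\label{Three}
A semisimple element $s\in\mf S$ with $s^2\neq1$ has exactly three fixed points
on $\cQ_u$.
\end{Lm}

\begin{proof}
After conjugating in $\mf S$, we may assume that $s=\alpha_0^\vee(t)$ with
$t^2\neq1$. As $|(\beta,\alpha_0)|\leqslant2$ for all roots $\beta$, we have
$C_{\mf G}(s)^\circ=\mf M$.

Let $x\mf Q\in\cQ_u$ be fixed by $s$. Then $x\mf Qx^{-1}$ contains $su$, so one
of its Borel subgroups contains both $s$ and $u$. This Borel subgroup meets
$\mf M$ in a Borel subgroup of $\mf M$ containing $u$, which must be
$\mf B_0\cap\mf M$ because $u$ is regular in $\mf M$. In particular
$\mf T_0\subseteq x\mf Qx^{-1}$, so we can take for $x$ a representative $\dot w$
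of some $w\in\mf W$. The point $\dot w\mf Q$ determines and is determined by
$\lambda=w\varpi_7$. The roots of $\dot w\mf Q\dot w^{-1}$ are those $\beta$ with
$(\beta,\lambda)\geqslant0$. Hence $(\alpha_i,\lambda)\geqslant0$ for
$i\leqslant7$.

The semisimple element $\pi(\dot w^{-1}s\dot w)$ of $\mf H$ commutes with an
element of $\cC$, so it is trivial. This means that $w\Phi_J$ consists of roots
of $\mf M$, and these roots are orthogonal to $\lambda$. Since $\lambda$ is
dominant for $\mf M$, the roots of $\mf M$ orthogonal to $\lambda$ form a
subsystem $\Phi_I$ with $I\subseteq\{\alpha_1,\dots,\alpha_7\}$. Such a subsystem
contains one of type $\dt E_6$ only if $J\subseteq I$. Consequently
$\lambda=a\varpi_7+b\varpi_8$ with $a,b\in\Z$ and $a\geqslant0$. The equation
$(\lambda,\lambda)=6$ becomes $3a^2+(3a+2b)^2=12$, whence
\[
\lambda\in\{\varpi_7,\ \varpi_7-3\varpi_8,\ 2\varpi_7-3\varpi_8\}.
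\]

Conversely, these weights are $\varpi_7$, $s_{\alpha_0}\varpi_7$ and
$-s_8s_{\alpha_0}\varpi_7$. As $-1\in\mf W$, each of them has the form
$\lambda=w\varpi_7$. The group $\dot w\mf Q\dot w^{-1}$ contains
$\mf B_0\cap\mf M$, hence $s$ and $u$. Its unipotent radical contains $x_7(1)$,
since $a>0$. The roots orthogonal to $\lambda$ form a system of type
$\dt E_6+\dt A_1$ containing $\Phi_J$, so $w\Phi_J=\Phi_J$ and $\dot w$
normalises $\mf L$. Therefore $\pi(\dot w^{-1}u\dot w)$ is the image in $\mf H$
of the regular unipotent element $\dot w^{-1}x_1(1)\cdots x_6(1)\dot w$ of
$\mf L$. Thus $\dot w\mf Q$ is a point of $\cQ_u$ fixed by $s$.
\end{proof}

\begin{Thm}\label{Main}
Lusztig's conjecture \eqref{Heart} holds for both blocks. That is, for each
$\zeta\in\{\omega,\omega^2\}$, the generalised Springer correspondence for
$(\mf L,\cO_0,\cE_0)$ satisfies
\[
\rho\longleftrightarrow(\dt E_7+\dt A_1,\zeta),\qquad
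\rho'\longleftrightarrow(\dt E_7,\zeta).
\]
\end{Thm}

\begin{proof}
The assertion is independent of $F$, so we take $q=27$. Let $r\in\{13,7\}$. Then
$r$ divides $q^2-1$, so $\mf S^F\cong\mathrm{SL}_2(27)$ contains an element $s$ of
order $r$. The group $\langle s\rangle$ permutes $\cQ_u^F$ with orbits of length
$1$ or $r$. Because $s$ centralises $u$, the summand defining $\Theta(u)$ is
constant on each orbit. Hence
\[
\Theta(u)\equiv z_r\pmod{r\Z[\omega]},
\]
where $z_r$ is the contribution of the points fixed by both $s$ and $F$. By
Lemma~\ref{Three}, the number $n_r$ of these points is the number of fixed points
of a permutation of a set with three elements. So $z_r$ is a sum of $n_r$ cube
roots of unity, with $n_r\in\{0,1,3\}$.

Suppose that \eqref{Heart} is false. Since $q\equiv1\pmod{13}$ and
$q\equiv-1\pmod7$, Lemma~\ref{Value} gives
\[
3\gamma\equiv z_{13}\pmod{13\Z[\omega]},\qquad
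-\gamma\equiv z_7\pmod{7\Z[\omega]}.
\]
A non-zero element of $r\Z[\omega]$ has absolute value at least $r$, whereas
$|3\gamma-z_{13}|\leqslant6$ and $|\gamma+z_7|\leqslant4$. Both congruences are
therefore equalities. The first forces $z_{13}$ to consist of three terms equal
to $\gamma$, so $\gamma$ is a cube root of unity. Reducing the second modulo
$1-\omega$, we obtain $n_7\equiv-1\pmod3$. This contradicts $n_7\in\{0,1,3\}$.
\end{proof}

\begin{Rem}
As a check, one can repeat the proof of Lemma~\ref{Value} with the correct
labelling, taking $\psi\in\{1,\epsilon,\rho\}$ and $\gamma=Y_{\rho'}(u)$. The
result is
\[
\Theta(u)=(q^4+q^3+q^2)\gamma.
\]
This is congruent to $3\gamma$ modulo $q-1$ and to $\gamma$ modulo $q+1$. It
agrees with Lemma~\ref{Three}: all three fixed points of the split torus of
$\mf S$ are rational, while $s_{\alpha_0}$ interchanges two of them, so that only
one fixed point of a non-split torus is rational.
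\end{Rem}

\end{document}
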